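\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PGL}{\mathrm{PGL}}

\title{A short proof of the genus bound for Severi curves\\ of rational elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greer, Helfer and Sheridan used quasi-modular forms to show that the Severi curve of rational bisections of arithmetic genus $g$ on a rational elliptic surface has geometric genus $O(g^{12+\varepsilon})$. We give a short proof in which modular forms and compactified period spaces are replaced by B\'ezout's theorem and a count of lattice points in a ball. It yields $O(g^{10+\varepsilon})$, a bound they had obtained only under a conjecture.
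\end{abstract}

\tableofcontents

\section{Introduction}

Let $\pi\colon R\to\P^1$ be a smooth rational elliptic surface with a section, and let $F$ be the class of a fiber. A line bundle $L$ on $R$ is a \emph{bisection line bundle} if $L\cdot F=2$. The members of $|L|$ then have arithmetic genus $g=\frac12L^2$.

\begin{defn}
The \emph{Severi curve} $V(R,L)\subset|L|$ is the closure of the set of integral curves with normalization $\P^1$. Its \emph{geometric genus} is the sum of the genera of the components of its normalization.
\end{defn}

Severi varieties of the plane are irreducible by work of Harris \cite{Ha}, and Testa \cite{Te} treated rational curves on del Pezzo surfaces. Greer, Helfer and Sheridan \cite{GHS} took up the case of rational elliptic surfaces. Their principal theorem says that if $R$ has irreducible fibers, then $V(R,L)$ has geometric genus $O(g^{12+\varepsilon})$ \cite[Theorem 5.9]{GHS}. Assuming a conjectural formula for certain local multiplicities, they lower the exponent to $10+\varepsilon$ \cite[Conjecture 6.7, Corollary 6.9]{GHS}. We prove the stronger bound unconditionally.

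\begin{mainthm}
For every $\varepsilon>0$ there is a constant $c_\varepsilon$ such that, for every $R$ with irreducible fibers and every bisection line bundle $L$ with $L^2=2g\ge0$, the geometric genus of $V(R,L)$ is at most $c_\varepsilon(g+2)^{10+\varepsilon}$.
\end{mainthm}

Here is the argument in outline. Write $R$ as the blow-up of $\P^2$ at the base points of a pencil of cubics, that is, of a line $\ell\subset\P^9$. A rational bisection has two branch points $a,b\in\ell$, which gives a map
\[
f_L\colon V(R,L)\dashrightarrow\Sym^2\ell\simeq\P^2 .
\]
The bisection splits in the K3 double cover $X_{a,b}$ of $R$ branched along the fibers over $a$ and $b$. So the image of $f_L$ lies in a Noether--Lefschetz locus, and the task is to bound the degree of that locus. Up to this point we follow \cite{GHS}.

In \cite{GHS} the degree is measured on a test curve in $\Sym^2\ell$. Every complete curve there meets the diagonal, where the K3 surface breaks into two components. This is what calls for a partial toroidal compactification and a quasi-modularity theorem.

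We observe that $X_{a,b}$ depends only on the two cubics, and we let them move independently in $\P^9$. The Noether--Lefschetz locus becomes a hypersurface in $\P^9\times\P^9$, whose degree can be measured on a general line $\{a\}\times\ell'$. The diagonal now has codimension $9$, and along this line the K3 surfaces acquire nothing worse than ordinary double points. By compactness of the line, the degree is at most a constant times the number of vectors of square $-(4g+8)$ in a ball of radius $O(\sqrt g)$ in a lattice of rank $12$. This number is $O(g^{5+\varepsilon})$. Restricting to $\ell\times\ell$ and applying the genus formula for plane curves completes the proof. The moduli stacks, excess intersections, $E_8$ computations and multiplier ideals of \cite{GHS} are not needed.

Two further ideas are borrowed from \cite[\S5.2]{GHS}: a failure of $f_L$ to be birational forces a second jump in the Picard rank, and special surfaces can be reached by semicontinuity. We prove what we need of both. The surfaces $X_{a,b}$ were studied earlier in \cite{HS,GS}, and computing Noether--Lefschetz degrees on a pencil is the method of \cite{MP}. Bounding Hodge classes of given norm by compactness is a familiar device, see \cite{CDK}. Much finer lattice point estimates for Hodge loci are due to Tayou \cite{Ta} and Urbanik \cite{Ur}. We use none of these results.

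In \S\ref{sec:nodal} we add a short proof of the nodality theorem \cite[Theorem 3.5]{GHS}, on which the genus bound here does not depend. We do not treat the connectedness theorem \cite[Theorem 3.1]{GHS}.

\section{Preliminaries}

The ground field is $\C$. A \emph{very general} point is one outside a countable union of proper closed subvarieties.

\subsection{Pencils of cubics}

Let $\P^9=|\O_{\P^2}(3)|$, and let $G$ be the $16$-dimensional Grassmannian of lines in $\P^9$. Let $G^\circ\subset G$ be the open set of pencils with nine distinct base points. For $\ell\in G^\circ$, blowing up these points gives an elliptic surface $\pi\colon R_\ell\to\ell$ with canonical class $-F$. Its fiber $F_a$ over $a\in\ell$ is the cubic $a$. All fibers are reduced, because any two members of $\ell$ meet transversely.

Every smooth rational elliptic surface with a section is the blow-up of the nine base points, possibly infinitely near, of a pencil of cubics \cite[Lemma IV.1.2]{Mi}. An infinitely near point produces a $(-2)$-curve, which is a component of a reducible fiber. So every $R$ with irreducible fibers is some $R_\ell$ with $\ell\in G^\circ$. We will prove the theorem for all $\ell\in G^\circ$.

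\subsection{Standard results}

We use the following facts.

\begin{enumerate}
\item[(A)] \emph{Free curves} \cite[II.1.7, II.3.5.4, II.3.10]{Ko}. Let $R$ be a smooth projective surface and $\nu\colon\P^1\to R$ a nonconstant map. Every component of $\Hom(\P^1,R)$ through $\nu$ has dimension at least $2-\deg\nu^*K_R$. Call $\nu$ \emph{free} if $\nu^*T_R$ is globally generated. In that case $\Hom(\P^1,R)$ is smooth of exactly this dimension at $\nu$, and the evaluation map is smooth along $\P^1\times\{\nu\}$. Moreover $\nu$ deforms with $R$ in any smooth projective family. If the curves in an irreducible family sweep out a dense subset of $R$, then the general one is free.

\item[(B)] \emph{Local Torelli} \cite[Chapter 6, \S2]{Hu}. In a family of K3 surfaces over a sufficiently small ball, with cohomology trivialized, the period point varies holomorphically. Two fibers with the same period point are isomorphic.

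\item[(C)] \emph{Simultaneous resolution} \cite{At}, \cite[Theorem 4.28]{KM}. Consider a flat proper family of surfaces over a disc, smooth away from the origin, whose central fiber has only ordinary double points. After shrinking the disc and making a finite base change, the minimal resolutions of the fibers form a smooth proper family.

\item[(D)] \emph{Picard schemes} \cite{Kl2}. For a smooth projective family of connected surfaces over a variety, the relative Picard scheme exists and is a countable union of schemes of finite type.
\end{enumerate}

\section{Severi varieties}

\subsection{The general bisection}

Let $R=R_\ell$ with $\ell\in G^\circ$, and let $L$ be a bisection line bundle. If $B\in|L|$ is integral and rational, with normalization $\nu\colon\P^1\to R$, then $\pi\circ\nu$ is a double cover of $\ell$. Its two distinct branch points are the \emph{branch points} of $B$.

\begin{lem}\label{lem:free}
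Every irreducible component $W$ of $V(R,L)$ is a curve, and the normalization of a general $B\in W$ is free. For any fixed $a\in\ell$, a general $B\in W$ is not branched at $a$.
\end{lem}

\begin{proof}
The maps birational onto a member of $|L|$ form an open subset of $\Hom(\P^1,R)$. Let $M$ be a component of it that dominates $W$. The fibers of $M\to W$ are $\PGL_2$-orbits, and $\dim M\ge4$ by (A). So the curves in $W$ move, and they sweep out $R$. By (A) again, a general $\nu\in M$ is free and $\dim M=4$. Hence $\dim W=1$.

Shrink $M$ so that the evaluation map $\P^1\times M\to R$ is smooth. The preimage of the reduced curve $F_a$ is then reduced, and so is its fiber $\nu^*F_a$ over a general $\nu\in M$. This says that $\pi\circ\nu$ is unbranched over $a$.
\end{proof}

\subsection{Specialization}

\begin{lem}\label{lem:special}
Fix $g$ and $N$. Suppose that for very general $\ell$, every Severi curve $V(R_\ell,L)$ with $L^2=2g$ has geometric genus at most $N$. Then this holds for every $\ell\in G^\circ$.
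\end{lem}

\begin{proof}
Let $\ell_0\in G^\circ$, and let $L_0$ be a bisection line bundle on $R_0=R_{\ell_0}$ with $L_0^2=2g$ and nonempty Severi curve. Choose a smooth irreducible pointed curve $(S,0)$ and a map $S\to G^\circ$ that sends $0$ to $\ell_0$ and passes through a very general point. After a finite base change, the nine base points are sections over $S$. Blowing them up gives a smooth family of surfaces $R_s$.

Write $L_0=dh-\sum m_ie_i$ in terms of the line class and the exceptional classes. The same formula defines $L_s$ on $R_s$, and projection to $\P^2$ embeds $|L_s|$ in $|\O_{\P^2}(d)|$. The pairs $(s,B)$ with $B\in|L_s|$ integral and rational form a constructible subset of $S\times|\O_{\P^2}(d)|$. Let $\mathcal V$ be the union of those components of its closure that dominate $S$. This is a flat family of curves with general fiber $V(R_s,L_s)$. Its fiber $\mathcal V_0$ contains $V(R_0,L_0)$, because free curves deform with the surface.

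It remains to recall why geometric genus cannot increase under specialization. By semistable reduction, after a base change the normalization of the general fiber specializes to a nodal curve $Y$ that maps onto $\mathcal V_0$. Each component of $V(R_0,L_0)$ is dominated by a component of $Y$. The geometric genus of $V(R_0,L_0)$ is therefore at most $h^1(\O_Y)$. This equals the geometric genus of the general fiber, which is at most $N$.
\end{proof}

\section{Noether--Lefschetz theory}

\subsection{The K3 surface of two cubics}

For $u=(a,b)\in\P^9\times\P^9$, choose equations $P,Q$ of the two cubics and put
\[
X_u=\{s^2P=t^2Q\}\subset\P^2\times\P^1,\qquad \iota\colon[s:t]\mapsto[-s:t].
\]
Up to isomorphism, $(X_u,\iota)$ is unchanged by rescaling $P$ or $Q$ and by exchanging $a$ and $b$. Over each standard affine chart of $\P^9\times\P^9$, the equation defines a flat projective family.

Let $U\subset\P^9\times\P^9$ be the open set of pairs of smooth cubics that meet transversely. For $u\in U$, the surface $X_u$ is smooth of bidegree $(3,2)$, hence a K3 surface. It has two descriptions.
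\begin{itemize}
\item The complete linear system $|\O_{X_u}(1,0)|$ maps it to $\P^2$ with degree $2$ and branch curve $a+b$.
\item Let $\ell$ be the pencil spanned by $a$ and $b$. Squaring $s$ and $t$ gives the quotient by $\iota$,
\[
\rho\colon X_u\to R_\ell=\{sP=tQ\}.
\]
Thus $X_u$ is the base change of $R_\ell$ along the double cover of $\ell$ branched at $a$ and $b$.
\end{itemize}

Let $\Lambda_u\subset H^2(X_u,\Z)$ be the sublattice on which $\iota$ acts by $-1$. The signatures of $H^2(X_u)$ and $H^2(R_\ell)$ are $(3,19)$ and $(1,9)$, so $\Lambda_u$ has signature $(2,10)$. Since $R_\ell$ has no holomorphic $2$-form, $H^{2,0}(X_u)\subset\Lambda_u\otimes\C$. Put $\NS^-(X_u)=\NS(X_u)\cap\Lambda_u$.

\begin{lem}\label{lem:class}
Let $u=(a,b)\in U$ span the pencil $\ell$, and let $B\in|L|$ be an integral rational bisection of $R_\ell$ branched at $a$ and $b$. Then $\NS^-(X_u)$ contains a class of square $-(4g+8)$. If $\NS^-(X_u)$ has rank one, then $B$ is the only integral rational member of $|L|$ with these branch points.
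\end{lem}

\begin{proof}
The normalization of $B$ is the double cover of $\ell$ branched at $a$ and $b$. So it lifts to a section $\Sigma$ of $X_u\to\P^1$, and $\rho^*B=\Sigma+\iota\Sigma$. We have $\Sigma^2=-2$ and $(\rho^*L)^2=4g$. The class $v=\Sigma-\iota\Sigma\in\NS^-(X_u)$ therefore satisfies
\[
v^2=4\Sigma^2-(\Sigma+\iota\Sigma)^2=-8-4g.
\]
In rank one, this determines $v$ up to sign. It then determines the pair of classes $\frac12(\rho^*L\pm v)$ of $\Sigma$ and $\iota\Sigma$. A $(-2)$-curve is the only irreducible curve in its class, so $B$ is determined.
\end{proof}

\subsection{Noether--Lefschetz divisors}

\begin{defn}
For $n\ge1$, let $N_n\subset U$ be the set of $u$ such that $\NS^-(X_u)$ contains a class of square $-n$. Let $H_n\subset\P^9\times\P^9$ be the union of the irreducible hypersurfaces whose general point lies in $N_n$.
\end{defn}

\begin{lem}\label{lem:NL}
Each $N_n$ is a countable union of locally closed subvarieties of dimension at most $17$, and $H_n$ is a union of at most countably many hypersurfaces. There is a countable union $Z\subset U$ of subvarieties of dimension at most $16$ such that every $u\in N_n\smallsetminus Z$ lies in $H_n$ and has $\NS^-(X_u)$ of rank one.
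\end{lem}

\begin{proof}
Let $Z'\subset U$ be the set where $\NS^-$ has rank at least two. The conditions defining $N_n$ and $Z'$ are locally constant on the relative Picard scheme and on its fiber square, respectively. By (D) and Chevalley's theorem, both sets are countable unions of irreducible locally closed subvarieties. We bound their dimensions locally.

On a small ball $\Omega\subset U$, identify the lattices $\Lambda_u$ with a fixed lattice $\Lambda$. The period map $\omega$ sends $\Omega$ to the smooth $10$-dimensional quadric $\mathcal D\subset\P(\Lambda_\C)$. By (B), the surfaces along a fiber of $\omega$ are all isomorphic. A K3 surface has countably many line bundles, and the pair $(X_u,\O(1,0))$ determines the sextic $a+b$ up to $\PGL_3$. So each fiber of $\omega$ lies in countably many $\PGL_3$-orbits, and has dimension at most $8$.

By the Lefschetz $(1,1)$-theorem, $v\in\Lambda$ is algebraic on $X_u$ exactly when $(v,\omega(u))=0$. The quadric $\mathcal D$ contains no $\P^9$. Hence, for $k=1,2$, any $k$ independent vectors of $\Lambda$ cut out a subvariety of $\mathcal D$ of dimension $10-k$. Its preimage in $\Omega$ has dimension at most $18-k$. Thus the pieces of $N_n$ have dimension at most $17$, and those of $Z'$ have dimension at most $16$.

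The hypersurfaces making up $H_n$ are the closures of the $17$-dimensional pieces of $N_n$. Take $Z$ to be the union of $Z'$ and the remaining pieces of all the $N_n$.
\end{proof}

\section{Bounding the degree of $f_L$}

\subsection{Counting Noether--Lefschetz points}

\begin{lem}\label{lem:count}
Let $\Lambda$ be a lattice of signature $(2,10)$. Let $\omega$ be a holomorphic map from a connected neighborhood of a closed disc $\Delta$ to $\Lambda_\C$, with $(\omega,\omega)=0$ and $(\omega,\bar\omega)>0$. Assume that $(v,\omega)$ is not identically zero for any $v\in\Lambda$ with $v^2<0$. Then
\[
\#\{z\in\Delta:\ (v,\omega(z))=0\text{ for some }v\in\Lambda\text{ with }v^2=-n\}=O(n^{5+\varepsilon}).
\]
\end{lem}

\begin{proof}
Fix a Euclidean norm on $\Lambda_\R$. The real and imaginary parts of $\omega(z)$ span a positive plane, so their orthogonal complement is negative definite. Thus $-v^2$ has a positive lower bound on the compact set
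\[
\{(z,v)\in\Delta\times\Lambda_\R:\ \|v\|=1,\ (v,\omega(z))=0\}.
\]
Every vector $v$ that contributes to the count therefore has $\|v\|=O(\sqrt n)$.

Diagonalize the form over $\mathbb Q$ and clear denominators. This gives coordinates $x_1,\dots,x_{12}$, integral on $\Lambda$, in which a fixed positive multiple of $v^2$ equals $\sum k_ix_i^2$ with $k_i\in\Z$ and $k_1,k_2>0$. There are $O(n^5)$ choices for $x_3,\dots,x_{12}$. Each leaves an equation $k_1x_1^2+k_2x_2^2=m$ with $|m|=O(n)$. This has $O(n^\varepsilon)$ solutions. Indeed, $k_1x_1+x_2\sqrt{-k_1k_2}$ is an imaginary quadratic integer of norm $k_1m$, and for $m>0$ there are at most six times as many of these as there are positive divisors of $k_1m$. So $O(n^{5+\varepsilon})$ vectors contribute.

Finally, each of them contributes a bounded number of points. The functions $(v,\omega)$ with $v\in\Lambda_\C$ form a finite-dimensional vector space. Given a nonzero member, choose a circle slightly larger than $\partial\Delta$ on which it does not vanish. By Rouch\'e's theorem, all nearby members have the same number of zeros inside that circle. Compactness of the unit sphere of this vector space now gives a uniform bound for the number of zeros in $\Delta$.
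\end{proof}

\begin{prop}\label{prop:degree}
The set $H_n$ is a hypersurface, possibly empty, of bidegree $(d_n,d_n)$, where $d_n=O(n^{5+\varepsilon})$.
\end{prop}

\begin{proof}
Fix, once and for all, a very general cubic $a$ and a very general pencil $\ell'$. Put $T=\{a\}\times\ell'$. By Lemma \ref{lem:NL}, each $T\cap N_n$ is countable.

\smallskip
\emph{Step 1: every $X_u$ with $u\in T$ has at worst ordinary double points.}
It is three linear conditions on a cubic $b$ to be singular at a given point of $a$, and likewise to meet $a$ there with multiplicity at least $3$. Letting the point vary, we get loci of codimension at least $2$ in $\P^9$. The cubics with a singularity worse than a node also have codimension $2$. The line $\ell'$ avoids all these loci. So every $b\in\ell'$ has at worst nodes, none of them on $a$, and at worst simple tangencies with $a$.

Away from $a\cap b$, the surface $X_u$ is locally $w^2=Q/P$ or $w^2=P/Q$. Its singularities there are ordinary double points over the nodes of $b$. Over a transverse intersection of $a$ and $b$ it is smooth. At a tangency, choose coordinates with $P=y$ and $Q=\alpha y+\beta x^2$, where $\alpha,\beta$ are units. The equation becomes
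\[
(s^2-\alpha t^2)\,y=\beta t^2x^2 .
\]
Over $x=y=0$ this is singular only where $s^2=\alpha t^2$. There we may set $t=1$ and use $w=s^2-\alpha$ as a coordinate. We get $wy=\beta x^2$, an ordinary double point.

\smallskip
\emph{Step 2: $\#(T\cap N_n)=O(n^{5+\varepsilon})$.}
By Step 1 and (C), each point of $T$ has a neighborhood that is the image of a closed disc $\Delta$ with the following property. There is a smooth family of K3 surfaces over a slightly larger disc, which agrees with the pullback of the family $X_u$ over $T\cap U$. We may assume that only the center of the disc can map outside $U$.

Trivialize the cohomology of this family. Over the punctured disc the sublattices $\Lambda_u$ are locally constant, so they all equal one sublattice $\Lambda$. A holomorphically varying generator $\omega(z)$ of $H^{2,0}$ lies in $\Lambda_\C$ for $z\ne0$, and hence also for $z=0$. Since each $T\cap N_n$ is countable, no function $(v,\omega)$ with $v\in\Lambda$ and $v^2<0$ vanishes identically. So Lemma \ref{lem:count} applies. Finitely many such neighborhoods cover $T$, which proves the claim.

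\smallskip
\emph{Step 3: the degree.}
The set $N_n$ is stable under exchanging the two factors. Let $H$ be a finite union of the hypersurfaces making up $H_n$ that is also stable under this exchange, and let $(d,d)$ be its bidegree. There are only countably many such $H$, over all $n$, and $T$ is very general. By Kleiman's transversality theorem \cite{Kl1} for $\PGL_{10}\times\PGL_{10}$, the line $T$ meets $H$ transversely and avoids the closure of $H\smallsetminus N_n$, which has codimension at least $2$. Hence
\[
d=\#(T\cap H)\le\#(T\cap N_n).
\]
The right side is independent of $H$. So $H_n$ has finitely many components, and Step 2 bounds its bidegree.
\end{proof}

\subsection{Proof of the genus bound}

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is a constant $c_\varepsilon$ with the following property. Let $R$ be a smooth rational elliptic surface with irreducible fibers, or more generally any $R_\ell$ with $\ell\in G^\circ$. Let $L$ be a bisection line bundle with $L^2=2g\ge0$. Then the geometric genus of $V(R,L)$ is at most $c_\varepsilon(g+2)^{10+\varepsilon}$.
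\end{thm}

\begin{proof}
Put $n=4g+8$. By Proposition \ref{prop:degree}, it suffices to bound the geometric genus by $\frac12d_n^2$. By Lemma \ref{lem:special}, we may take $R=R_\ell$ with $\ell$ very general. Then $\ell\times\ell\not\subset H_n$, since $\ell$ is spanned by a very general pair of cubics. Also $(\ell\times\ell)\cap Z$ is countable. Indeed, $(\ell\times\ell)\cap U$ is a very general fiber of the map $U\to G$ that sends a pair to its span, and each piece of $Z$ has dimension at most $16=\dim G$.

Let $f_L\colon V(R,L)\dashrightarrow\Sym^2\ell\simeq\P^2$ send a bisection to its branch points $\{a,b\}$. By Lemma \ref{lem:free}, this map is nonconstant on each component, and for general $B$ the cubics $a$ and $b$ are smooth. So $(a,b)\in U\smallsetminus Z$ for all but countably many $B\in V(R,L)$. For these $B$, Lemmas \ref{lem:class} and \ref{lem:NL} show that $(a,b)$ and $(b,a)$ lie in $H_n$, and that $B$ is determined by $\{a,b\}$.

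It follows that $f_L$ maps $V(R,L)$ birationally onto a reduced plane curve $\Gamma$, say of degree $e$. This curve does not contain the diagonal conic, so its preimage in $\ell\times\ell$ is a reduced curve of bidegree $(e,e)$. The preimage lies in the curve $H_n\cap(\ell\times\ell)$, which has bidegree $(d_n,d_n)$. Hence $e\le d_n$. If the components of $\Gamma$ have degrees $e_i$, then the geometric genus of $V(R,L)$ is at most
\[
\sum_i\frac{(e_i-1)(e_i-2)}2\le\frac{e^2}2\le\frac{d_n^2}2 .\qedhere
\]
\end{proof}

\begin{remark}
The divisor estimate in Lemma \ref{lem:count} serves only to improve the exponent. Counting all lattice points in the ball gives $d_n=O(n^6)$ and geometric genus $O(g^{12})$, which already implies \cite[Theorem 5.9]{GHS}.
\end{remark}

\section{Nodality}\label{sec:nodal}

Lemma \ref{lem:free} also leads quickly to the nodality theorem, which is proved in \cite[\S3.2]{GHS} by Nadel vanishing. The first step below is the standard normal bundle argument.

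\begin{prop}
Let $R=R_\ell$ with $\ell\in G^\circ$. A general member $B$ of any component of $V(R,L)$ has exactly $g$ nodes and no other singularities. Its first order equisingular deformations form a space of dimension one.
\end{prop}

\begin{proof}
Let $\nu$ be the normalization of $B$. The bundle $\nu^*T_R$ is globally generated of degree $2$ and receives a nonzero map from $T_{\P^1}=\O(2)$. So it is $\O(2)\oplus\O$, and $\nu$ is an immersion with trivial normal bundle $N_\nu$. Let $B_\lambda$ parametrize the Severi curve near $B=B_0$. The normal velocity of this family is a nonzero section of $N_\nu$, so it vanishes nowhere.

Let $p$ be a singular point of $B$. Since $B\cdot F=2$, the fiber through $p$ is smooth at $p$, and $B$ has two smooth branches there, both transverse to the fiber. Consider the involution of the generic fiber that sends $q$ to the point $q'$ with $q+q'\sim L$. It extends to $R$ by relative minimality. It preserves each $B_\lambda$, fixes $p$, and exchanges the two branches.

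Choose coordinates $(x,y)$ at $p$, with $x$ pulled back from $\ell$, in which this involution is $y\mapsto-y$. The branches of $B_\lambda$ are then $y=\pm\phi_\lambda(x)$. Since $B$ is general, the family is equisingular near $B$, so $\phi_\lambda$ is $(x-x_\lambda)^k$ times a unit. If $k\ge2$, then $\partial\phi_\lambda/\partial\lambda$ vanishes at $p$, and so does the normal velocity. Hence $k=1$, and $p$ is a node.

As $B$ is rational of arithmetic genus $g$, it has $g$ nodes. Its first order equisingular deformations are given by $H^0(N_\nu)\simeq\C$.
\end{proof}

\end{document}
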